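# Multipolar tides as an exact route to the moment of inertia of neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The I-Love relation lets neutron stars test gravity with little knowledge of nuclear matter, but it is approximate and connects only stars of equal mass. We prove in full General Relativity that the Love numbers of all multipole orders of one star determine that star, for any barotropic equation of state, including phase transitions. This gives an exact I-Love relation, which extends to the lighter stars of the same sequence. Keeping multipoles up to order $L$ leaves an uncertainty $O(L^{-3})$ in the moment of inertia, and no finite $L$ removes it entirely. Near uniform density, each added multipole cancels one more post-Newtonian order of the linear equation-of-state dependence. We give the octupole correction in closed form.

---

The shape of a fluid body has been used to probe its interior since Alexis Clairaut studied the figure of the Earth in 1743. Rodolphe Radau and George Darwin later found that the flattening nearly fixes the moment of inertia, and Augustus Love introduced the numbers that measure a body's response to tides. In 2013, Yagi and Yunes discovered a similar link for neutron stars [1]. Their I-Love relation ties the moment of inertia to the quadrupolar Love number, with only about 1% variation among realistic equations of state. It has since been used to test gravity with gravitational-wave and x-ray data [2].

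Shao and Yagi [3] reviewed how such universal relations separate gravitational from nuclear physics. Two limitations remain. The residual variation sets a floor below which a departure from General Relativity cannot be told apart from unusual matter. In addition, the two observables usually come from stars of different masses, a problem first examined by Saffer and Yagi [4].

Much is known about the residual. Chan *et al.* [5] showed that the relation is stationary about the uniform-density star at leading order in compactness. Yip and Leung [6] proved Newtonian stationarity under arbitrary density variations. Hu *et al.* [7] studied the linear response numerically, and Kamata *et al.* [8] developed asymptotic expansions for piecewise polytropes. Kyutoku [9] found that nuclear models lie systematically below the uniform-density curve by up to about 1%. Approximate relations among different Love numbers are also known [10]. Exact reconstructions of the interior have used other data, namely a whole sequence of stars [11] or an oscillation spectrum [12]. Here we show that the static tides of a single star suffice.

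We set $G=c=1$. By a *star* we mean a static, spherical perfect-fluid solution

$$ds^2=-N^2dt^2+f^{-2}dr^2+r^2d\Omega^2,\qquad f=\sqrt{1-2m/r}>0,$$

with a regular center, mass $M$, and finite radius $R$. The pressure $p\ge0$ and energy density $\rho$ are bounded, and $\rho$ is positive and non-increasing for $r<R$. Density jumps are allowed, and nothing is assumed about the sound speed. As usual, tides are computed with the equation of state of the background. We write $\mathcal C=M/R$, $\bar I=I/M^3$, and $\Lambda_l=2k_l/[(2l-1)!!\,\mathcal C^{2l+1}]$, where $k_l$ is the electric-type Love number of order $l$.

First, an exact relation exists.

**Theorem 1.** *If two stars have the same $\Lambda_l$ for all $l$ in a set with $\sum 1/l=\infty$, they are identical up to an overall length scale. In particular, they have the same $\bar I$. If their masses are also equal, their equations of state agree at all pressures below the central one.*

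The same data therefore fix the spin-induced quadrupole moment, so the whole I-Love-Q relation becomes exact. On a branch where mass increases with central pressure, the mass and Love numbers of one star also fix $I$ for every lighter star.

Second, finitely many multipoles approach this limit at a rate independent of the equation of state. Let $\mathcal S_\Gamma$ consist of the stars with $R\le\Gamma M$ and $M^2(\rho_c+p_c)\le\Gamma$, where $c$ labels the center. Every star lies in some $\mathcal S_\Gamma$. Let $Y_l$ be the logarithmic derivative $rH'/H$ of the tidal metric perturbation at $r=(\Gamma+1)M$. It is a known one-to-one function of $\Lambda_l$.

**Theorem 2.** *If two stars in $\mathcal S_\Gamma$ have $Y_l$ differing by at most $\eta$ for $2\le l\le L$, then*

$$|\bar I_1-\bar I_2|\le C_\Gamma\,\big(L^{-3}+17^L\eta\big),$$

*where $C_\Gamma$ depends only on $\Gamma$. Equal $\Lambda_2,\dots,\Lambda_L$ correspond to $\eta=0$.*

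Third, the known Newtonian stationarity extends to every post-Newtonian order. We measure a change of the interior by the change of

$$w=\frac{(m+4\pi r^3p)^2}{r^3Nf^2}$$

at fixed isotropic radius. In the Newtonian limit, $\delta w/w=2\,\delta m/m$.

**Theorem 3.** *For each $L\ge2$ and sufficiently small $\mathcal C$, there are coefficients $c_l(\mathcal C)$ with the following property. Every first-order variation of the density profile and radius of a uniform star, at fixed mass, obeys*

$$\Big|\delta\ln\bar I-\sum_{l=2}^Lc_l\,\delta\ln\Lambda_l\Big|\le C_L\,\mathcal C^{L-1}\sup\Big|\frac{\delta w}{w}\Big| .$$

*Here $c_2=\frac25+O(\mathcal C)$ and, for $L\ge3$, $c_3=-\frac3{49}\mathcal C+O(\mathcal C^2)$.*

The case $L=2$ is the stationarity of Refs. [5,6]. For $L=3$, let the subscript u denote the uniform star with the same $\Lambda_2$. To first order in the density variation and through first post-Newtonian order,

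$$\ln\frac{\bar I}{\bar I_{\rm u}}=-\frac{3}{49}\,(2\Lambda_2)^{-1/5}\,\ln\frac{\Lambda_3}{\Lambda_{3,\rm u}} . \tag{1}$$

Fourth, infinitely many multipoles are needed for exactness.

**Theorem 4.** *Given any star and any $L$, one can add envelopes of arbitrarily small density and thickness to obtain two stars with equal $M,\Lambda_2,\dots,\Lambda_L$ and different $I$.*

The proofs borrow from inverse spectral theory. Ramm [13] recovered a radial potential from partial waves satisfying the same condition $\sum1/l=\infty$, and Daudé *et al.* [14] used Müntz approximation to study stability. Our contour argument adapts Bennewitz's proof of the Borg-Marchenko theorem [15]. What is needed in addition is a way to pass from the tidal potential to the spacetime and its frame dragging.

**We begin by expressing the star through the single function $w$.** Set $M=1$ and define $x$ by $dx=dr/(rf)$, with $x=0$ at $r=\Gamma+1$. We work on $x\le0$, and a dot denotes $d/dx$. All stars in $\mathcal S_\Gamma$ have the same metric near $x=0$. Put

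$$a=rN=e^s,\qquad g=\frac{\dot N}{N}=\frac{m+4\pi r^3p}{rf},\qquad S=4\pi r^2(\rho+3p),$$

so that $w=g^2/a$ and $\dot s=f+g$. The equilibrium equations $\dot p=-(\rho+p)g$ and $\dot f=m/r-4\pi r^2\rho$ give

$$\dot g+\dot sg=S,\qquad \dot s^2=1+8\pi r^2p+g^2,\qquad \ddot s=8\pi r^2p-g^2 . \tag{2}$$

Hence $y=1/a$ obeys the linear equation

$$\ddot y-y=2w . \tag{3}$$

Thus $w$ determines $a$, then $g=\sqrt{wa}$, then $N$ and $r$, and finally $\rho$ and $p$. This is a version of the generating-function description of fluid spheres [16].

The standard tidal equation [17] reads

$$(a\dot H)^{\cdot}=a\Big[l(l+1)+4g^2-4\pi r^2(5\rho+9p)+4\pi r^2\dot\rho/g\Big]H . \tag{4}$$

We treat $\dot\rho$ as a measure, which reproduces the junction condition at a density jump [18]. For $l=1$, Eq. (4) has the gauge solution $H=g/a$. Indeed, Eq. (2) gives $a\dot H=S-2\dot sg$ and

$$(a\dot H)^{\cdot}=\dot S-2\dot sS+2g(1+2g^2),\qquad \dot S=2fS+4\pi r^2[\dot\rho-3(\rho+p)g],$$

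which together reproduce Eq. (4).

With $\psi=\sqrt a\,H$ and $\kappa=\kappa_l\equiv l+\frac12$, Eq. (4) becomes

$$\ddot\psi=(\kappa^2+q)\psi,\qquad q=4\pi r^2\dot\rho/g-2\pi r^2(10\rho+15p)+\tfrac{15}4g^2 . \tag{5}$$

The gauge solution is $\psi=\sqrt w$ at $\kappa=3/2$. Dividing by it gives a relativistic Clairaut equation,

$$(w\dot\zeta)^{\cdot}=(\kappa^2-\tfrac94)\,w\zeta,\qquad \zeta=\psi/\sqrt w . \tag{6}$$

For $l\ge2$, the regular solution $\zeta$ is positive and increasing. So $H$ has no zeros and is not the purely decaying vacuum solution, and $Y_l$ and $\Lambda_l$ are finite.

For slow rotation, the angular velocity $\varpi$ of the fluid relative to local inertial frames obeys [19]

$$(r^3\dot\varpi/N)^{\cdot}=16\pi r^5(\rho+p)\varpi/N .$$

Put $\chi=\dot\varpi/\varpi$ and $\xi=\chi+4f$. Since $4\pi r^2(\rho+p)=fg-\dot f$, the density drops out:

$$\dot\xi=-\xi^2+5f\xi-4f^2+g\xi,\qquad I=\frac{r^3\chi}{6f+2\chi}\bigg|_{x=0}. \tag{7}$$

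**We next collect uniform bounds.** In the proofs of Theorems 1 and 2, all constants depend only on $\Gamma$, and $\asymp$ means that a ratio is bounded above and below by positive constants.

The Buchdahl-Bondi inequality [20], $2m/r\le8/9$ at every radius, gives $f\ge1/3$. Monotonicity of $\rho$ gives $m\asymp r^3$. Therefore $1-f=O(r^2)$ and

$$r\asymp a\asymp e^x,\qquad N\asymp1,\qquad g\asymp e^{2x},\qquad w\asymp e^{3x}.$$

Because $\varpi$ increases, integrating its equation gives $0\le\chi\le Ce^{2x}$. Also, $q$ is a measure of total variation at most $C$.

Call a function *tame* if it, its derivative, and the variation of its derivative on each unit interval are bounded by $C$. Products of tame functions are tame. So are powers of tame functions that have a positive lower bound.

The functions $re^{-x}$, $N$, $f$, $p$, $m/r^3$, and $\chi$ are tame. Their differential equations first show that they are Lipschitz. The same equations then express their derivatives through Lipschitz functions and $\rho$, whose variation is at most $\Gamma$. It follows that $ae^{-x}$, $ge^{-2x}$, $we^{-3x}$, and $\xi$ are tame too.

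**We now continue the tides to complex multipole order.** Define the regular solution $\psi=e^{\kappa x}j$ of Eq. (5) by

$$j(x)=1+\int_{-\infty}^x\frac{1-e^{-2\kappa(x-x')}}{2\kappa}\,j(x')\,q(dx').$$

Iteration shows that $j$ is analytic in $\kappa$ and that $|j-1|\le C/|\kappa|$ for ${\rm Re}\,\kappa\ge1/4$.

We claim that

$$|\psi(0,\kappa)|\asymp1\qquad\text{for }{\rm Re}\,\kappa\ge9/4. \tag{8}$$

Suppose $\psi(0,\kappa)=0$. Multiplying Eq. (6) by the complex conjugate of $\zeta$ and integrating gives

$$\int w\,[\,|\dot\zeta|^2+(\kappa^2-\tfrac94)|\zeta|^2\,]\,dx=0 .$$

This is impossible for ${\rm Re}\,\kappa>3/2$. In that half-plane, $\ln|\psi(0,\kappa)|$ is therefore harmonic and bounded above. It is at least $-\ln2$ once $|\kappa|$ exceeds a constant. Harnack's inequality bounds it below on the remaining compact part of ${\rm Re}\,\kappa\ge9/4$, which proves Eq. (8).

Take two stars, and let $\delta$ denote the first minus the second. The Wronskian

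$$F(\kappa)=(\dot\psi_1\psi_2-\psi_1\dot\psi_2)\big|_{x=0}=\int\psi_1\psi_2\,\delta q(dx)$$

is analytic and bounded by $C$ for ${\rm Re}\,\kappa\ge1/4$. It vanishes at $\kappa_1=3/2$, because $w_1=w_2$ near $x=0$. For $l\ge2$, we have $|F(\kappa_l)|\le C|\delta Y_l|$. Define

$$\varepsilon=\int_{{\rm Re}\,\kappa=9/4}|F(\kappa)|\,|\kappa|^{-4}\,|d\kappa|,\qquad W=\sqrt{w_1w_2},\qquad u=\delta w/W .$$

The key estimate says that $\varepsilon$ controls averages of $u$.

**Lemma.** *Let $k$ be absolutely continuous on $x\le0$, with $\dot k$ locally of bounded variation. Then*

$$\Big|\int ku\,dx\Big|\le C\varepsilon\|k\|,\qquad \|k\|=\int e^{-9x/2}\big(|k|\,dx+|\dot k|\,dx+|d\dot k|\big).$$

*Proof.* Let $\theta_i$ and $\varphi_i$ solve Eq. (5) for star $i$, with $(\theta,\dot\theta)=(1,0)$ and $(\varphi,\dot\varphi)=(0,-1)$ at $x=0$. They are even entire functions of $\kappa$. For $|\kappa|\ge1$, their Volterra equations give, uniformly in $x$,

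$$\theta_i=O\big(e^{|x\,{\rm Re}\,\kappa|}\big),\qquad \varphi_i=-\frac{\sinh\kappa x}{\kappa}+O\big(e^{|x\,{\rm Re}\,\kappa|}|\kappa|^{-2}\big). \tag{9}$$

Write $\Psi_i=\psi_i/\psi_i(0)=\theta_i-\mu_i\varphi_i$. Then $\delta\mu=F/[\psi_1(0)\psi_2(0)]$, and

$$Z\equiv\theta_1\varphi_2-\theta_2\varphi_1=(\Psi_1\varphi_2-\Psi_2\varphi_1)+\delta\mu\,\varphi_1\varphi_2 . \tag{10}$$

For fixed $x$, the function $Z$ is even, entire, and $O(1/\kappa)$ in the strip $|{\rm Re}\,\kappa|\le9/4$. By Eqs. (8) and (9), the bracket in Eq. (10) is analytic and $O(1/\kappa)$ for ${\rm Re}\,\kappa\ge9/4$.

Integrate $hZ$ around the strip, where $h=2\kappa/(\kappa^2-9/4)$. By symmetry, the two sides contribute equally, as do the poles at $\pm3/2$. The bracket contributes nothing, since its contour can be closed to the right. Hence

$$D(x)\equiv Z(x,\tfrac32)=\frac1{2\pi i}\int_{{\rm Re}\,\kappa=9/4}h\,\delta\mu\,\varphi_1\varphi_2\,d\kappa . \tag{11}$$

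At $\kappa=3/2$, we have $\delta\mu=0$, $\Psi_i=\sqrt{w_i/w(0)}$, and $\varphi_i=\Psi_i\int_x^0\Psi_i^{-2}dx'$. Equation (10) then gives

$$D=W\int_x^0\Big(\frac1{w_2}-\frac1{w_1}\Big)dx',\qquad u=bD-\dot D,\qquad b=\dot W/W . \tag{12}$$

In particular, $D$ is bounded and $D(0)=0$.

On the contour, Eq. (9) gives

$$\varphi_1\varphi_2=\frac{\cosh2\kappa x-1}{2\kappa^2}+O\big(e^{-9x/2}|\kappa|^{-3}\big).$$

The term $-1/(2\kappa^2)$ integrates to zero in Eq. (11), again by closing to the right. So $D=\dot A+B$, where $B$ comes from the remainder and

$$A=\frac1{2\pi i}\int h\,\delta\mu\,\frac{\sinh2\kappa x}{4\kappa^3}\,d\kappa,\qquad A(0)=0,\qquad |A|+|B|\le C\varepsilon e^{-9x/2}.$$

Assume $\|k\|<\infty$ and put $\tilde k=bk+\dot k$. Two integrations by parts give

$$\int ku\,dx=\int\tilde kD\,dx=\int\tilde kB\,dx-\int A\,d\tilde k .$$

The boundary terms at $-\infty$ vanish because $\|k\|$ is finite. Since $b$ is bounded and has bounded variation on each unit interval, the right side is at most $C\varepsilon\|k\|$ in absolute value. ∎

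*Proof of Theorem 1.* Rescale both stars to unit mass and choose $\Gamma$ so that both lie in $\mathcal S_\Gamma$. The zeros of a nonzero bounded analytic function in a half-plane satisfy the Blaschke condition. For zeros at $\kappa_l$, this requires $\sum1/l<\infty$. Hence $F\equiv0$, and Eqs. (11) and (12) give $w_1=w_2$. By Eq. (3), the stars coincide. Since $p$ decreases strictly with $r$ inside the star, their profiles determine $\rho(p)$ for $0<p<p_c$. ∎

*Proof of Theorem 2.* We first show that $|\delta I|\le C\varepsilon$. Equation (3) gives

$$\delta y(x)=2\int_x^0\sinh(x'-x)\,\delta w(x')\,dx' . \tag{13}$$

Apply the Lemma with $k(x')=2\sinh(x'-x)W(x')$ for $x'>x$ and $k=0$ otherwise. Its norm is at most $Ce^{-3x/2}$. Since $y\asymp e^{-x}$, we obtain

$$|\delta s|\le C\varepsilon e^{-x/2},\qquad |\delta a|\le C\varepsilon e^{x/2}. \tag{14}$$

Let $\langle\cdot\rangle$ denote the mean over the two stars, and define

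$$E(x)=\exp\Big[-\int_x^0\langle2\xi-5f-g\rangle\,dx'\Big].$$

The integrand is $3+O(e^{2x'})$, so $Ee^{-3x}$ is tame. Subtracting the two copies of Eq. (7) and using $f=\dot s-g$ gives the exact identity

$$\delta\xi(0)=\int E\,\big[\langle5\xi-8f\rangle\,\delta\dot s+\langle8f-4\xi\rangle\,\delta g\big]dx . \tag{15}$$

After one integration by parts, Eq. (14) bounds the first term by $C\varepsilon$. For the second, $g^2=wa$ gives

$$\delta g=\frac{\langle a\rangle Wu+\langle w\rangle\,\delta a}{2\langle g\rangle}.$$

The $\delta a$ part is bounded by $C\varepsilon$ using Eq. (14). The remaining part is $\int ku\,dx$, where $k$ is $e^{5x}$ times a tame function. Thus $\|k\|\le C$ and the Lemma applies. By Eq. (7), $I$ is a Lipschitz function of $\xi(0)$, so $|\delta I|\le C\varepsilon$.

It remains to bound $\varepsilon$. The product

$$\Pi(\kappa)=\prod_{l=1}^L\frac{\kappa-\kappa_l}{\kappa+l}$$

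has modulus one on ${\rm Re}\,\kappa=1/4$ and at most one to the right. Let $\Pi_l$ omit the $l$-th factor. Then

$$|\Pi_l(\kappa_l)|\ge\frac{(l-1)!\,(L-l)!}{(3L)^{L-1}}\ge\frac{(L-1)!}{(6L)^{L-1}}\ge(6e)^{-L}.$$

Because $6e<17$, the function $P=\sum_lF(\kappa_l)\Pi_l/\Pi_l(\kappa_l)$ is bounded by $C\,17^L\eta$. The difference $F-P$ vanishes at $\kappa_1,\dots,\kappa_L$. The maximum principle for the bounded function $(F-P)/\Pi$ therefore gives

$$|F|\le C\,(|\Pi|+17^L\eta).$$

On ${\rm Re}\,\kappa=9/4$, put $d_l=(l-\frac74)^2+({\rm Im}\,\kappa)^2$. The product telescopes:

$$|\Pi|^2=\prod_{l=1}^L\frac{d_l}{d_{l+4}}=\prod_{l=1}^4\frac{d_l}{d_{L+l}} .$$

Hence $|\Pi|\le\min(1,256|\kappa|^4/L^4)$. Integration gives $\varepsilon\le C(L^{-3}+17^L\eta)$. ∎

*Proof of Theorem 3.* To first order, $\delta w$ is supported inside the star, since $w$ is Lipschitz across the moving surface. Linearizing Eq. (6) gives

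$$\delta(w\dot\zeta/\zeta)\big|_{x=0}=\zeta(0)^{-2}\int\big[\dot\zeta^2+(l-1)(l+2)\zeta^2\big]\delta w\,dx .$$

In Eq. (15), we now have $E\propto\varpi^2r^3/N$, $\delta g=\frac g2(\delta w/w+\delta s)$, and $\delta s=-a\,\delta y$. Using Eq. (13), we find

$$\delta\ln\Lambda_l=n_l\int K_l\,\delta w\,dx,\qquad \delta\ln\bar I=n_I\int K_I\,\delta w\,dx,$$

where $n_l$ and $n_I$ are constants and

$$K_l\propto\dot\zeta_l^2+(l-1)(l+2)\zeta_l^2,$$

$$K_I\propto-\frac{aE(4f+2\chi)}{g}+2\int_{-\infty}^x\sinh(x-x')\,aV\,dx', \tag{16}$$

with $V=[E(12f+5\chi)]^{\cdot}+E(4f+2\chi)g$.

Inside a uniform star, a variable $\tau\propto e^{2x}$ can be chosen so that

$$r\propto\frac{\sqrt\tau}{1+\tau},\qquad f=\frac{1-\tau}{1+\tau},\qquad N\propto\frac{1+\beta\tau}{1+\tau},\qquad w\propto\frac{\tau^{3/2}}{(1+\beta\tau)^3}.$$

Here $\beta=(3f_R+1)/(3f_R-1)=2+O(\mathcal C)$, with $f_R=\sqrt{1-2\mathcal C}$. The surface is at $\tau_R=\mathcal C/2+O(\mathcal C^2)$.

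By the Frobenius method, $\varpi$ and $\zeta_l/\tau^{(l-1)/2}$ are analytic in $\tau$ and $\beta$ near $(0,2)$. We may therefore normalize the kernels as convergent series $K_I=\tau+\cdots$ and $K_l=\tau^{l-1}+\cdots$. Matching coefficients successively gives bounded numbers $\gamma_l(\beta)$, with $\gamma_2=1$, such that

$$K_I=\sum_{l=2}^L\gamma_lK_l+O(\tau^L). \tag{17}$$

To find the normalizations, vary $\mathcal C$ along the sequence of uniform stars. At leading order, $\delta w/w=6\,\delta\ln\mathcal C$, $\bar I\propto\mathcal C^{-2}$, $\Lambda_l\propto\mathcal C^{-2l-1}$, and $\int\tau^{l-1}w\,dx=w_R\tau_R^{l-1}/(2l+1)$. Up to factors $1+O(\mathcal C)$,

$$n_I=-\frac{10}{6w_R\tau_R},\qquad n_l=-\frac{(2l+1)^2}{6w_R\tau_R^{l-1}},\qquad c_l\equiv\frac{\gamma_ln_I}{n_l}=\frac{10\,\gamma_l\,\tau_R^{l-2}}{(2l+1)^2}.$$

With these coefficients, the remainder in Eq. (17) contributes $O(\tau_R^{L-1})\sup|\delta w/w|$, as claimed.

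Finally, we compute $\gamma_3$ at $\beta=2$. Equation (6) gives $\zeta_2=\sqrt\tau\,(1+\frac67\tau+\cdots)$, so $K_2=\tau+\frac{12}5\tau^2+\cdots$. For the rotational kernel,

$$g=2\tau(1-3\tau+\cdots),\qquad \chi=\tfrac{24}5\tau+\cdots,\qquad \varpi^2=1+\tfrac{24}5\tau+\cdots.$$

Normalize $aE=\varpi^2\tau^2/(1+\tau)^4$, so that $aV=36\tau^2+\cdots$. The two terms of Eq. (16) are then $-2\tau(1+\frac{21}5\tau)$ and $\frac{24}5\tau^2$. Hence $K_I=\tau+\frac95\tau^2+\cdots$ and $\gamma_3=\frac95-\frac{12}5=-\frac35$. This gives $c_3=-\frac3{49}\mathcal C+O(\mathcal C^2)$. Equation (1) follows from $\mathcal C\simeq(2\Lambda_2)^{-1/5}$. ∎

The coefficient can be checked against published series. For the equation of state $\rho=\rho_0+\alpha p$, at fixed $\Lambda_2$ and to first order in $\alpha$, one has

$$\frac{\delta w}{w}=\frac35\,\alpha\,\mathcal C\Big(\frac57-\frac{r^2}{R^2}\Big),\qquad \delta\ln\Lambda_3=\frac2{45}\,\alpha\,\mathcal C$$

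at leading order in $\mathcal C$. Equation (1) predicts $\delta\ln\bar I=-\frac2{735}\alpha\,\mathcal C^2$. Eliminating the compactness between Eqs. (3.9) and (4.10) of Ref. [5] gives exactly this term linear in $\alpha$.

*Proof of Theorem 4.* Let the mass vary again. Add a constant $\epsilon_j$ to the density on $r<R_j$, for $L+1$ radii $R_j>R$, and integrate the pressure inward from zero. For small positive $\epsilon_j$, this produces a star. The equations define a smooth map from the $\epsilon_j$ to $(M,I,\Lambda_2,\dots,\Lambda_L)$ in a full neighborhood of zero. Its Jacobian at zero has columns $v(R_j)$, where $v(R_*)$ is the derivative for one layer of outer radius $R_*$.

Let $\partial$ denote this derivative. In the layer, $\partial m=4\pi r^3/3$ and $\partial p=N(R_*)/N(r)-1$. The interior response depends on $R_*$ only through the bounded number $\partial p(R)$, and does so affinely. The vacuum coefficients are analytic, so $v$ is analytic for $R_*>R$.

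Now let $R_*\to\infty$. Clearly $\partial M=4\pi R_*^3/3$. For $X=r\varpi'/\varpi$ and $Y=rH'/H$, the linearized equations in the layer are, at large $r$,

$$r(\partial X)'+[3+o(1)]\,\partial X=[16\pi+o(1)]\,r^2,$$

$$r(\partial Y)'+[2l+1+o(1)]\,\partial Y=O(r^2).$$

The first, with $I=r^3X/(6+2X)$ at $r=R_*$, gives $\partial I\sim8\pi R_*^5/15$. The second gives $\partial Y=O(R_*^2)$ just inside $R_*$, and the density jump there adds $-4\pi R_*^3/M$. In vacuum, the derivative of $Y(R_*)$ with respect to $M$ is $O(1/R_*)$. Its derivative with respect to $\Lambda_l$ is asymptotic to a nonzero multiple of $R_*^{-2l-1}$. Hence $\partial\Lambda_l$ grows as $R_*^{2l+4}$.

The components of $v$ thus grow with the distinct powers $3,5,8,10,\dots,2L+4$, and are linearly independent. By analyticity, they remain independent on every interval just outside $R$. We can therefore choose the $R_j$ in such an interval with an invertible Jacobian. Small positive $\epsilon_j$ then map onto an open set, which contains two points that differ only in $I$. ∎

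**What do these results mean for tests of gravity?** Consider dynamical Chern-Simons gravity, the parity-breaking theory studied in Refs. [1,2]. Its static stars and their electric-type Love numbers are those of General Relativity, while its moments of inertia are shifted. By Theorem 1, no fluid star in General Relativity reproduces all the $\Lambda_l$ together with the shifted $\bar I$, however small the nonzero shift $\Delta\bar I$ is. By Theorem 2, exact multipoles up to any $L>(C_\Gamma/|\Delta\bar I|)^{1/3}$ already exclude every star in $\mathcal S_\Gamma$. The equation-of-state floor is therefore a consequence of truncating the multipole series.

Several limitations remain. First, we have not evaluated $C_\Gamma$ or shown that the exponent 3 is optimal, and the statement for stars of different masses comes without a rate. Second, the bound allows measurement errors to be amplified exponentially in $L$, and even $\Lambda_3$ enters the gravitational waveform only at seventh post-Newtonian order [21]. Third, Theorem 3 is linear in the density variation. The quadratic terms can matter for realistic stars, and we have made no numerical study of how much Eq. (1) reduces their scatter. Elastic, anisotropic, and magnetized matter lie outside our assumptions.

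The natural next step is to calibrate the relation among $\bar I$, $\Lambda_2$, and $\Lambda_3$ on realistic equations of state, with Eq. (1) as its weak-field, nearly uniform limit. That would show how precisely future detectors must measure the octupole tide to improve on present I-Love tests.
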